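\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\bF{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\newcommand{\lit}{\mathsf{lit}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\bi}[1]{\overleftrightarrow{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[Subexponential survivable network design]{Subexponential Exact Algorithms for Minimum-Weight $k$-Connected Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

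\begin{abstract}
For every fixed $k$, we give a randomized algorithm that finds a minimum-weight $k$-vertex-connected or $k$-edge-connected spanning subgraph of an $n$-vertex graph or digraph in time $2^{o(n)}$, up to a polynomial factor. The input may be dense, and the weights are written in binary. The same bound holds for \textsc{Minimum Equivalent Digraph} and for undirected edge-survivable network design with connectivity types at most $k$. To our knowledge, the best earlier bounds valid for all fixed $k$ were $2^{O(kn)}$ for edge-connectivity and $n^{O(kn)}$ for vertex-connectivity.
\end{abstract}

\maketitle

\section{Introduction}

The basic question of \emph{survivable network design} asks for a cheapest network that stays connected after any $k-1$ of its links, or of its nodes, have failed \cite{GMS95}. It is NP-hard already for $k=2$ in graphs and for $k=1$ in digraphs, because both cases contain \textsc{Hamiltonian Cycle}. Exact algorithms for the latter case go back to Moyles and Thompson \cite{MT69}. A minimal solution has $O(kn)$ edges, so exhaustive search takes time $n^{O(kn)}$.

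Single-exponential algorithms came from \emph{representative sets}: one maps partial solutions to vectors and keeps only a lightest basis \cite{Lovasz77,BCKN15,FLPS16}. In this way Fomin et al.\ \cite{FLPS16} solved the directed case $k=1$ in time $2^{O(n)}$, and Agrawal et al.\ \cite{AMPS22} solved $k$-edge-connectivity in time $2^{O(kn)}$. For unit weights, Jabal Ameli et al.\ \cite{JKNW26} reached $O^*(2^n)$ for strong connectivity and for undirected $2$-edge-connectivity. Vertex-connectivity is much less understood. There are single-exponential algorithms for small values of $k$ (see \cite{KK26} for $k=2$), but for general $k$ we know of no published bound below $2^{\Theta(n\log n)}$.

As long as the Exponential Time Hypothesis was believed, single-exponential time was the natural goal. That hypothesis was refuted in October 2026 \cite{OpenAI26,Claude26}; see also Gaspers \cite{Gaspers26}. The new algorithms evaluate systems of \emph{linearly many local} constraints. They do not apply directly to network design, where there are $n^2$ candidate edges and the constraints are global. These obstacles have been overcome for \textsc{Hamiltonian Cycle} \cite{KKN26}, the \textsc{Traveling Salesperson Problem} \cite{JMNW26}, weighted \textsc{Steiner Tree} \cite{HM26}, and directed Steiner problems that minimize the number of vertices \cite{KPSXZ26}. In all these problems feasibility is a matter of plain reachability, and they leave open whether networks that tolerate failures can be optimized in subexponential time.

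\subsection*{Our Contributions.} We answer this question positively, for edge failures and vertex failures alike.

\begin{theorem}\label{thm:main}
For every $k\geq 1$ there is $\delta>0$ such that the following problems, with non-negative integer weights written in binary, are solved by a randomized algorithm in time $O^*(2^{O(n/\log^{\delta} n)})$:
\begin{enumerate}[(a)]
\item \textsc{$k$-Vertex-Connected Spanning Subgraph}, in graphs and in digraphs;
\item \textsc{$k$-Edge-Connected Spanning Subgraph}, in graphs and in digraphs;
\item \textsc{Survivable Network with Types} at most $k$, in graphs.
\end{enumerate}
\end{theorem}

We reduce all these problems to one problem of linear algebra: choose a lightest collection of small blocks of sparse columns that together form a basis. There are three steps.

\begin{enumerate}
\item \emph{Connectivity as a determinant.} A $k$-vertex-connected graph has to survive about $n^{k-1}$ failure patterns, which are far too many to test separately. We express all of them by the non-vanishing of $2k$ determinants of order $k(n-1)$, in which an arc contributes a column with at most $2k$ non-zero entries. The underlying matroid is the one that Frank \cite{Frank09} used for rooted connectivity, and the matrix is of the kind that Whiteley \cite{Whiteley89} studied in scene analysis. We prove the statement we need directly, with the generic propagation of vectors from \cite{LLW88,CLL13}.

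\item \emph{Removing most candidates.} Every small part of an optimum solution belongs to a lightest basis of a space of dimension $2^{o(n)}$. Hence there are few candidates for such a part. A container argument, in the spirit of \cite{KKN26}, then produces $2^{o(n)}$ almost linear-size sets of blocks, one of which contains the optimum.

\item \emph{Solving the small instances.} In characteristic two, a sparse determinant is a sum of products of local factors, so the algorithms of \cite{OpenAI26,Claude26,Gaspers26} decide feasibility. For large weights we use the sumset method of Jabal Ameli, Mohrin, Nederlof and Wang \cite{JMNW26}. Their theorem concerns the satisfying assignments of sparse Boolean constraints, and we have no such description of non-singularity. We therefore run their argument on top of an algebraic test.
\end{enumerate}

Section \ref{sec:prelim} fixes the notation and states the results that we use. Sections \ref{sec:sparsify} and \ref{sec:solve} solve the problem on blocks. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Section \ref{sec:uniform}, and part (c) in Section \ref{sec:types}.

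\section{Preliminaries}\label{sec:prelim}

We write $[k]$ for $\{1,\dots,k\}$. Logarithms are binary, and $O^*$ hides factors polynomial in the length of the input. The integers $k$ and $c$ are constants, on which hidden constants may depend. For a set $\cE$ of integer vectors, $s\cE$ is the set of all sums of $s$ members of $\cE$, repetitions allowed, and $0\cE:=\{0\}$. All our fields have characteristic two, so determinants coincide with permanents. The determinant of a non-square matrix is taken to be $0$.

A randomized algorithm \emph{solves} a minimization problem if it never outputs an infeasible solution, and it outputs an optimum one with probability at least $2/3$ whenever one exists. Repetition raises this probability to any constant below $1$.

\medskip
\paragraph{\bf Graphs} We follow \cite{BG09}. Graphs and digraphs have $n\geq 2$ vertices and no loops. For a graph $G$, the digraph $\bi{G}$ has two opposite arcs for each edge of $G$. A digraph is \emph{$k$-edge-connected} if it remains strongly connected after the deletion of fewer than $k$ arcs. It is \emph{$k$-vertex-connected} if $n>k$ and it remains strongly connected after the deletion of fewer than $k$ vertices. A graph $G$ has one of these properties exactly when $\bi{G}$ has it. Parallel edges are allowed for edge-connectivity. For vertex-connectivity they are useless, and we keep only a lightest one.

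\medskip
\paragraph{\bf Network Design Problems} The input is a graph or digraph with non-negative integer weights on its edges. The problems in Theorem \ref{thm:main}(a) and (b) ask for a spanning subgraph of minimum weight with the required connectivity.

In \textsc{Survivable Network with Types} \cite{GMS95}, each vertex $v$ of a graph has a \emph{type} $\rho(v)\in\{0,\dots,k\}$. We look for a subgraph of minimum weight in which all distinct vertices $u,v$ are joined by $\min(\rho(u),\rho(v))$ edge-disjoint paths. Types in $\{0,1\}$ give \textsc{Steiner Tree}, and types in $\{0,k\}$ give its $k$-edge-connected version.

\medskip
\paragraph{\bf Sums of Local Products} We use the refutation of the Exponential Time Hypothesis in the following form.

\begin{theorem}[\cite{OpenAI26,Claude26,Gaspers26}]\label{thm:ring}
Let $R$ be a commutative ring of characteristic two. Let $f_1,\dots,f_\sigma$ be $R$-valued functions, each of at most three Boolean variables. Then $\sum_x\prod_i f_i(x)$, where $x$ ranges over the assignments to the variables that occur, can be computed with $2^{O(\sigma/\log^{1/3}\sigma)}$ ring operations and elementary steps.
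\end{theorem}

Gaspers \cite[Theorem 27]{Gaspers26} proves the stronger bound $2^{O(\sigma/\sqrt{\log\sigma})}$ for every commutative ring. For completeness, Appendix \ref{sec:appendix} contains a short proof of the version above.

We also need the Schwartz--Zippel lemma, by which a non-zero polynomial of degree $d$ vanishes at a uniformly random point over a finite field $\bF$ with probability at most $d/|\bF|$, and the following hash functions. Circuits are Boolean and have fan-in two.

\begin{lemma}[\cite{IKOS08}]\label{lem:hash}
Given $d$, one can sample in time $d^{O(1)}$ a circuit of size $O(d)$ computing a function $h:\{0,1\}^d\to\{0,1\}^d$ such that $h(y)$ and $h(y')$ are independent and uniform for all $y\neq y'$.
\end{lemma}

\section{Sparsifying Block Systems by Representative Sets}\label{sec:sparsify}

The next definition is a sparse form of linear matroid parity. The literals are needed only in Section \ref{sec:types}.

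\begin{definition}[Block system]\label{def:system}
A \emph{$c$-sparse block system of rank $r$} over a finite field $\bF$ of characteristic two is a finite set $\cB$ of \emph{blocks}. Each block $b$ has
\begin{itemize}
\item a non-negative integer weight $w(b)$,
\item a matrix $A_b$ over $\bF$ with row set $[r]$, between $1$ and $c$ columns, and at most $c$ non-zero entries,
\item a set $\lit(b)$ of at most $c$ literals over $r$ Boolean variables.
\end{itemize}
For $S\subseteq\cB$, let $A_S$ consist of the matrices $A_b$, $b\in S$, placed side by side, and let $\lit(S):=\bigcup_{b\in S}\lit(b)$. A set of literals is \emph{consistent} if it has no complementary pair. We call $S$ a \emph{solution} if $\det A_S\neq 0$ and $\lit(S)$ is consistent.
\end{definition}

A solution has at most $r$ blocks, but $\cB$ may be much larger. Our aim is to reduce $|\cB|$ to slightly more than $r$.

Write $\cB=\{b_1,\dots,b_m\}$ and let $w'(b_i):=2^m w(b_i)+2^{i-1}$. Distinct subsets of $\cB$ have distinct $w'$-weights. Assume that a solution exists, and let $S^\star$ be the one of least $w'$-weight. It is also optimum for $w$. Fix an integer $\Delta$ with $2\leq\Delta\leq r$, and let
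\[ p:=\lceil r/\Delta\rceil,\qquad Q:=21\Delta^{2c}. \]

\begin{lemma}\label{lem:rep}
In time $O^*(Q^{O(p)})$ one can compute families $\cR_0,\dots,\cR_p$ such that $\cR_i$ consists of fewer than $Q^p$ subsets of $\cB$ of size $i$, and contains every subset of $S^\star$ of size $i$.
\end{lemma}

\begin{proof}
We use vectors indexed by the pairs $(I,Z)$, where $I$ is a set of at most $cp$ rows and $Z$ is a set of at most $cp$ literals. Their dimension is at most
\[ \sum_{j\leq 2cp}\binom{3r}{j}\leq \Delta^{2cp}(1+1/\Delta)^{3r}\leq \Delta^{2cp}e^{3p}<Q^p. \]
Let $A[I]$ denote the restriction of a matrix $A$ to the rows in $I$. For $X,Y\subseteq\cB$ with $|X|\leq p$, define
\begin{align*}
\varphi_X(I,Z)&:=\begin{cases}\det A_X[I]&\text{if } Z=\lit(X),\\0&\text{otherwise,}\end{cases}\\
\psi_Y(I,Z)&:=\begin{cases}\det A_Y[[r]\setminus I]&\text{if $Z\cup\lit(Y)$ is consistent,}\\0&\text{otherwise.}\end{cases}
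\end{align*}
By Laplace expansion, $\langle\varphi_X,\psi_Y\rangle$ equals $\det(A_X\,|\,A_Y)$ if $\lit(X\cup Y)$ is consistent, and it equals $0$ otherwise. A block in $X\cap Y$ gives a repeated column. Hence $\langle\varphi_X,\psi_Y\rangle\neq0$ if and only if $X\cap Y=\emptyset$ and $X\cup Y$ is a solution.

Let $\cR_0:=\{\emptyset\}$. To compute $\cR_i$, list the sets $X\cup\{b\}$ with $X\in\cR_{i-1}$ and $b\notin X$ by increasing $w'$-weight. Keep a set if its vector $\varphi$ is not spanned by the vectors of the earlier sets. The kept vectors are independent, so $|\cR_i|<Q^p$, and Gaussian elimination gives the running time.

Let $X\subseteq S^\star$ have size $i$, and let $Y:=S^\star\setminus X$. By induction, $X$ is listed. Suppose that it is not kept. Since $\langle\varphi_X,\psi_Y\rangle\neq0$, some earlier set $X'$ satisfies $\langle\varphi_{X'},\psi_Y\rangle\neq0$. Then $X'\cup Y$ is a solution lighter than $S^\star$, a contradiction.
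\end{proof}

\begin{lemma}\label{lem:containers}
In time $O^*(2^{O(r\log\Delta/\Delta)})$ one can list $2^{O(r\log\Delta/\Delta)}$ subsets of $\cB$, each of size at most $Qr$, one of which contains $S^\star$.
\end{lemma}

\begin{proof}
For $T\subseteq\cB$, let $\deg(T)$ be the number of members of $\cR_p$ that contain $T$. If $\deg(T)>0$, let
\[ C(T):=\{b\in\cB : \deg(T\cup\{b\})\geq\deg(T)/Q\}. \]
We have $T\subseteq C(T)$. Moreover $|C(T)|\leq Qp\leq Qr$, because $\sum_{b}\deg(T\cup\{b\})=p\deg(T)$. For each $T\in\cR_0\cup\dots\cup\cR_{p-1}$ we list $T$, and also $C(T)$ if it is defined. These are at most $2pQ^p=2^{O(r\log\Delta/\Delta)}$ sets.

If $|S^\star|<p$, then $S^\star$ itself is listed. Otherwise, by Lemma \ref{lem:rep}, every $T\subseteq S^\star$ with $|T|\leq p$ belongs to $\cR_{|T|}$ and has $\deg(T)\geq1$. Start from $T=\emptyset$ and, while $|T|<p$ and $S^\star\not\subseteq C(T)$, add to $T$ a block of $S^\star\setminus C(T)$. Each step divides $\deg(T)$ by more than $Q$. As $\deg(\emptyset)<Q^p$, there are fewer than $p$ steps. So the final set $C(T)$ contains $S^\star$ and is listed.
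\end{proof}

\section{Solving Block Systems}\label{sec:solve}

Until Theorem \ref{thm:blocks}, we fix a $c$-sparse block system and a sufficiently large integer $N\geq\max(r,|\cB|)$. Let $\cF\subseteq\{0,1\}^{\cB}$ be the set of the incidence vectors of the solutions. We will need to search for several solutions at once, subject to side conditions.

\begin{definition}[Query]\label{def:query}
A \emph{query of order $q\leq\log N$} consists of a circuit $\Phi$ of size $O(qN)$, a vector $\omega\in\{0,\dots,N^2\}^{\cB}$, and sets $J_1,\dots,J_q\subseteq\{0,\dots,N^3\}$. An \emph{answer} is a tuple $(x^1,\dots,x^q)\in\cF^q$ that is accepted by $\Phi$ and satisfies $\omega\cdot x^i\in J_i$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:query}
Given a query of order $q$ and $\beta\geq1$, one can find an answer, or report that there is none, in time $O^*(\beta\cdot2^{O(qN/\log^{1/3}N)})$ and with error probability at most $2^{-\beta}$.
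\end{lemma}

\begin{proof}
For each $i\in[q]$, take a Boolean variable $x^i_b$ for every block $b$, and a Boolean variable $y^i_\alpha$ for every position $\alpha$ of a non-zero entry of $A_{\cB}$. A circuit of size $O(qN)$ checks that $\Phi$ accepts $(x^1,\dots,x^q)$ and that, for every $i$,
\begin{itemize}
\item the literals of the blocks chosen by $x^i$ are consistent;
\item $y^i$ chooses exactly one position in each row, exactly one in each column of a block chosen by $x^i$, and none in the other columns.
\end{itemize}
Add a variable for each gate, and $\{0,1\}$-valued functions of at most three variables expressing that all gates are evaluated correctly and that the output is $1$.

We further add one function for each input variable. It equals $1$ when the variable is $0$. For $y^i_\alpha=1$ it equals the entry of $A_{\cB}$ at $\alpha$, and for $x^i_b=1$ it equals $\xi_{i,b}\,\zeta_i^{\omega_b}$, where the $\xi_{i,b}$ and $\zeta_i$ are indeterminates. Consider the sum, over all assignments, of the product of all these functions. Summing over $y^i$ yields the permanent, that is the determinant, of $A_{x^i}$. Therefore the coefficients of the monomials $\prod_i\zeta_i^{j_i}$ with $j_i\in J_i$ for all $i$ add up to
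\[ \Pi(\xi):=\sum_{\text{answers }(x^1,\dots,x^q)}\ \prod_{i\in[q]}\Bigl(\det A_{x^i}\prod_{b\,:\,x^i_b=1}\xi_{i,b}\Bigr). \]
Distinct answers contribute distinct monomials, so $\Pi\neq0$ if and only if an answer exists. The degree of $\Pi$ is at most $qN$.

Substitute for the $\xi_{i,b}$ random elements of an extension $\bF'$ of $\bF$ with at least $2qN$ elements. Apply Theorem \ref{thm:ring} over $\bF'[\zeta_1,\dots,\zeta_q]$, truncated at degree $N^3$ in each variable. An element of this ring has $N^{O(\log N)}$ coefficients, which is negligible. By the Schwartz--Zippel lemma, we detect the existence of an answer with probability at least $1/2$, and without false positives. We repeat each test $\beta+O(\log N)$ times, and we find an answer by fixing the variables $x^i_b$ one after the other in $\Phi$.
\end{proof}

We now turn to the weights. The method of the next proof is that of \cite[Section 2]{JMNW26}, with Lemma \ref{lem:query} in the place of a satisfiability algorithm.

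\begin{lemma}\label{lem:weights}
The problem of finding a solution of minimum weight is solved by a randomized algorithm in time $O^*(2^{O(N/\log^{1/13}N)})$.
\end{lemma}

\begin{proof}
Assume that $\cF\neq\emptyset$ and that the weights have $\ell\geq1$ bits. Let
\[ t:=\lceil\log^{1/12}N\rceil,\qquad K:=t^2,\qquad L:=\lceil(K+1)^{N/t}\rceil,\qquad\beta:=N^2+\ell. \]
For $0\leq j\leq\ell$, let $w_j:=\lfloor w/2^{\ell-j}\rfloor$ coordinatewise, and let
\[ \opt_j:=\min_{x\in\cF}w_j\cdot x,\qquad \cA_j:=\{x\in\cF : w_j\cdot x\leq\opt_j+N\}. \]
Thus $\opt_0=0$ and $\cA_0=\cF$. From $2w_j\cdot x\leq w_{j+1}\cdot x\leq2w_j\cdot x+N$ we get $2\opt_j\leq\opt_{j+1}\leq2\opt_j+N$ and $\cA_{j+1}\subseteq\cA_j$.

A vector $u$ \emph{covers} $x\in\cF$ if $u-x\in(K-1)\cF$. For $j=0,1,\dots,\ell$, we compute $\opt_j$ and a set $U_j\subseteq K\cA_j$ of size at most $L\beta$ that covers every member of $\cA_j$. We describe the step from $j$ to $j+1$, assuming for now that Lemma \ref{lem:query} makes no error.

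\medskip
\paragraph{\bf Computing $\opt_{j+1}$} If $u\in U_j$ covers $x$, then
\[ w_j\cdot x\leq K(\opt_j+N)-(K-1)\opt_j=\opt_j+KN. \]
Hence $0\leq w_{j+1}\cdot x-2\opt_j<P$, where $P:=(2K+1)N+1\leq N^2$. So, if $\omega$ is the vector $w_{j+1}$ reduced modulo $P$, then $\omega\cdot x$ determines $w_{j+1}\cdot x$. A query of order $K$ can thus ask for $K$ solutions with sum $u$, the first of which has its $w_{j+1}$-weight in a prescribed range. Every minimizer of $w_{j+1}$ lies in $\cA_j$ and is therefore covered. Trying all $u\in U_j$ and all values from $2\opt_j$ to $2\opt_j+N$, we find $\opt_{j+1}$ and a minimizer.

\medskip
\paragraph{\bf Sampling sums of $t$ solutions} For $u\in U_j$, let $\cE_u$ be the set of members of $\cA_{j+1}$ covered by $u$. The union of these sets is $\cA_{j+1}$. We treat each $\cE=\cE_u$ as follows.

For $s\in[t]$, encode the vectors of $s\cE$ with $d:=N\lceil\log(s+1)\rceil+2$ bits. For all $s\in[t]$ and $g\in[d]$, we make $8L\beta$ trials. A trial samples $h$ by Lemma \ref{lem:hash}, and asks for $x^1,\dots,x^s\in\cE$ such that $h(x^1+\dots+x^s)$ starts with $g$ zeros. By the previous paragraph, this is a query of order $sK$. If it has an answer, we add $x^1+\dots+x^s+(t-s)x^1$ to a set $\cD\subseteq t\cA_{j+1}$, which is common to all $u$.

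Let $x\in\cE$. As $|t\cE|\leq L^t$ and $|0\cE|=1$, some $s\in[t]$ satisfies $|s\cE|\leq L|(s-1)\cE|$. Take this $s$, and take $g$ with $2|s\cE|\leq2^g<4|s\cE|$. By pairwise independence, a given vector of $s\cE$ is the only one in $s\cE$ whose hash starts with $g$ zeros with probability at least
\[ 2^{-g}(1-|s\cE|2^{-g})\geq\frac1{8|s\cE|}. \]
These events are disjoint. So, with probability at least $1/(8L)$, the trial finds a sum in $x+(s-1)\cE$. It follows that, except with probability $e^{-\beta}$, the set $\cD$ contains a vector $v$ with $v-x\in(t-1)\cF$.

\medskip
\paragraph{\bf Computing $U_{j+1}$} Start with $\cS:=\cD$, and repeat the following $L\beta$ times, or until $\cS$ is empty. Draw $t$ independent uniform members of $\cS$, put their sum $z$ in $U_{j+1}$, and delete from $\cS$ all $v$ with $z-v\in(K-t)\cF$. Each of these tests is a query of order $K-t$.

Let $\pi(z)$ be the probability that the sum is $z$, and let $f(z)$ be the fraction of $\cS$ that is then deleted. All $t$ summands are deleted, so $\pi(z)\leq f(z)^t$. There are at most $(K+1)^N\leq L^t$ possible sums. By convexity, the expected deleted fraction is at least
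\[ \sum_z\pi(z)^{1+1/t}\geq1/L. \]
Thus $\cS$ ends up empty, except with probability $(t+1)^Ne^{-\beta}$. If $v-x\in(t-1)\cF$ and $z-v\in(K-t)\cF$, then $z$ covers $x$. Hence $U_{j+1}\subseteq K\cA_{j+1}$ covers $\cA_{j+1}$.

\medskip
The set $U_0$ is obtained by applying the last two paragraphs to the single set $\cE=\cF$. At the end we output the minimizer of $w_\ell=w$, after checking that it is a solution.

There are $O^*(L^3)$ queries, each of order at most $t^3$. The sampling can fail in at most $(\ell+1)2^{O(N\log K)}$ ways. By the choice of $\beta$, a union bound shows that the total error probability is below $1/3$. Finally, both $\log L$ and $t^3N/\log^{1/3}N$ are $O(N/\log^{1/13}N)$.
\end{proof}

\begin{theorem}\label{thm:blocks}
For every $c$, the problem of finding a minimum-weight solution of a $c$-sparse block system of rank $r$ is solved by a randomized algorithm in time $O^*(2^{O(r/\log^{\delta}r)})$, where $\delta=1/(53c)$.
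\end{theorem}

\begin{proof}
If $r$ is bounded, exhaustive search takes polynomial time. Otherwise, apply Lemma \ref{lem:containers} with $\Delta:=\lceil(\log r)^{1/(52c)}\rceil$. It lists $2^{O(r/\log^\delta r)}$ sets of at most $N:=Qr=O(r\log^{1/26}r)$ blocks. Lemma \ref{lem:weights} handles each of them in time $O^*(2^{O(r/\log^{1/26}r)})$. We return the lightest solution found. It is optimum as soon as the call on a set containing $S^\star$ succeeds.
\end{proof}

\section{$k$-Connected Spanning Subgraphs}\label{sec:uniform}

We treat edge-connectivity and vertex-connectivity together. Let $D$ be a digraph on $V$ with a \emph{root} $s$. We give each arc $e$ a \emph{color} $\col(e)$, which names the resource that $e$ consumes.
\begin{itemize}
\item For edge-connectivity, $\col(e):=e$.
\item For vertex-connectivity, $\col(e):=e$ if $e$ leaves $s$, and otherwise $\col(e)$ is the tail of $e$.
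\end{itemize}
In both cases, all arcs of a color $\gamma$ have the same tail, denoted by $\tail(\gamma)$.

\begin{definition}\label{def:rooted}
A set $F$ of arcs is \emph{$k$-rooted at $s$} if, for each $v\neq s$, it contains $k$ paths from $s$ to $v$ no two of which use a common color. It is \emph{tight} if exactly $k$ of its arcs enter each $v\neq s$, and none enters $s$.
\end{definition}

The paths in this definition are arc-disjoint in the first case and internally disjoint in the second. Fix a set $V_0$ of $\min(k,n)$ vertices. For vertex-connectivity we assume $n>k$, as there is no solution otherwise.

\begin{fact}\label{fact:roots}
A digraph on $V$ is $k$-edge-connected (respectively, $k$-vertex-connected) if and only if both it and its reverse are $k$-rooted at every $s\in V_0$.
\end{fact}

\begin{proof}
Necessity is Menger's theorem. Conversely, after the deletion of fewer than $k$ arcs (respectively, vertices), some $s\in V_0$ remains. It still reaches, and is reached from, every remaining vertex.
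\end{proof}

\begin{lemma}\label{lem:tight}
A set $F$ is $k$-rooted at $s$ if and only if every non-empty $X\subseteq V\setminus\{s\}$ is entered by arcs of $F$ of at least $k$ colors. Every $k$-rooted set contains a tight $k$-rooted set.
\end{lemma}

\begin{proof}
Each path from $s$ to a vertex of $X$ has an arc entering $X$, which gives necessity. Suppose that $v$ has fewer than $k$ paths. By Menger's theorem, a set $Z$ of fewer than $k$ colors meets all paths from $s$ to $v$. (For vertex-connectivity, first subdivide the arcs leaving $s$.) Let $X$ be the set of vertices that reach $v$ without using a color of $Z$. Then $v\in X$, $s\notin X$, and every arc entering $X$ has its color in $Z$.

For the second claim, delete the arcs entering $s$. If more than $k$ arcs enter some $v$, fix $k$ paths to $v$ as in Definition \ref{def:rooted}, and delete an arc entering $v$ that lies on none of them. The sets $X$ that contain $v$ are still entered by $k$ colors, and the other sets are not affected. Repeat this until the set is tight.
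\end{proof}

We associate with each color $\gamma$ a vector $a_\gamma$ of $k$ indeterminates. We associate with each vertex $v\neq s$ a vector $x_v$ of $k$ unknowns, and we let $x_s:=0$. An arc $e=uv$ defines the linear form
\[ \lambda_e(x):=\langle a_{\col(e)},\,x_v-x_u\rangle. \]
Its coefficients make up a column of height $k(n-1)$ with at most $2k$ non-zero entries. For a tight set $B$, these columns form a square matrix $M_B$. Its determinant is a polynomial over $\bF_2$ in the entries of the vectors $a_\gamma$, of degree at most $k(n-1)$.

\begin{lemma}\label{lem:det}
A tight set $B$ is $k$-rooted at $s$ if and only if $\det M_B\neq0$.
\end{lemma}

\begin{proof}
Suppose that $B$ is not $k$-rooted. By Lemma \ref{lem:tight}, some non-empty $X\subseteq V\setminus\{s\}$ is entered by only $k'<k$ colors. Consider the $k|X|$ forms $\lambda_e$ of the arcs with head in $X$. For each color $\gamma$ entering $X$, replace the expression $\langle a_\gamma,x_{\tail(\gamma)}\rangle$ by a new unknown $y_\gamma$. We obtain forms in the $k|X|+k'$ unknowns $(x_v)_{v\in X}$ and $(y_\gamma)$. For every vector $z$ of length $k$, they all vanish when $x_v=z$ for $v\in X$ and $y_\gamma=\langle a_\gamma,z\rangle$. So their rank is at most $k|X|+k'-k<k|X|$. A linear dependence among them survives when we substitute back for the $y_\gamma$. Hence $\det M_B=0$.

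Suppose now that $B$ is $k$-rooted. We construct values of the vectors $a_\gamma$, in the algebraic closure of $\bF_2$, for which $M_B$ is non-singular. Let $\Gamma$ be the set of colors of $B$. Let $T$ be the $\Gamma\times\Gamma$ matrix that has a new indeterminate at $(\gamma,\gamma')$ if an arc of $B$ of color $\gamma'$ enters $\tail(\gamma)$, and $0$ elsewhere. Let $U$ be the $\Gamma\times[k]$ matrix that has new indeterminates in the rows $\gamma$ with $\tail(\gamma)=s$, and $0$ elsewhere. The polynomial $\det(I-T)$ has constant term $1$, so we may let the vectors $a_\gamma$ be the rows of $(I-T)^{-1}U$.

For $v\neq s$, let $d_v$ be the determinant of the $k$ vectors $a_{\col(e)}$ with $e\in B$ entering $v$. We claim that this rational function is non-zero. Take $k$ paths from $s$ to $v$ with no common color. Their last arcs are exactly the arcs of $B$ entering $v$. Set $T[\gamma,\gamma']$ to $1$ if $\gamma$ directly follows $\gamma'$ on one of the paths, set the row of $U$ at the first color of the $i$-th path to the $i$-th unit vector, and set all other indeterminates to $0$. Then $T$ is nilpotent, and $a_\gamma$ is the $i$-th unit vector along the $i$-th path. This gives $d_v=1$ and proves the claim. The field being infinite, we can fix $T$ and $U$ so that $\det(I-T)$ and all the $d_v$ are non-zero simultaneously.

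Let $x$ satisfy $\lambda_e(x)=0$ for all $e\in B$, and let $y_\gamma:=\langle a_\gamma,x_{\tail(\gamma)}\rangle$. For every arc $e\in B$ with head $v$, we have
\begin{equation}\label{eq:arc}
\langle a_{\col(e)},x_v\rangle=y_{\col(e)}.
\end{equation}
If $\tail(\gamma)=v\neq s$, then $a_\gamma=\sum_{\gamma'}T[\gamma,\gamma']\,a_{\gamma'}$. Taking the inner product with $x_v$ and using \eqref{eq:arc}, we get $y_\gamma=\sum_{\gamma'}T[\gamma,\gamma']\,y_{\gamma'}$. If $\tail(\gamma)=s$, both sides of this equality are $0$. Thus $(I-T)y=0$, and so $y=0$. Now \eqref{eq:arc} and $d_v\neq0$ give $x_v=0$ for every $v$. Hence $M_B$ is non-singular.
\end{proof}

\medskip
\paragraph{\bf The block system} Let $G$ be the input. Let $D:=G$ if $G$ is directed, and $D:=\bi{G}$ otherwise. An \emph{index} $j$ is a pair $(D_j,s_j)$, where $D_j$ is $D$ or its reverse and $s_j\in V_0$. There are at most $2k$ indices. Let $\bF$ be the smallest field of characteristic two with at least $20k^2n$ elements. For each index and each of its colors $\gamma$, draw $a_\gamma\in\bF^k$ uniformly and independently.

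Each index $j$ owns $k(n-1)$ \emph{form rows}, one for each unknown, and $k(n-1)$ \emph{slot rows} $(j,v,i)$ with $v\neq s_j$ and $i\in[k]$. A \emph{piece} is a triple $(j,e,i)$, where $e$ is an arc of $D_j$ whose head $v$ is not $s_j$, and $i\in[k]$. It has two columns:
\begin{enumerate}[(a)]
\item the column of $\lambda_e$, in the form rows of $j$;
\item the unit column of the slot row $(j,v,i)$.
\end{enumerate}
A block consists of an edge $f$ of $G$ and a non-empty set of at most $4k$ pieces whose arcs come from $f$. It has the columns of its pieces, the weight of $f$, and no literals. This system is $12k^2$-sparse, has rank at most $4k^2n$, and has a constant number of blocks per edge.

\begin{lemma}\label{lem:uniform}
The edges of the blocks of any solution $S$ form a feasible subgraph of weight at most $w(S)$. If $H$ is a fixed feasible subgraph then, with probability at least $9/10$, there is a solution of weight at most $w(H)$.
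\end{lemma}

\begin{proof}
Each column lies either in the form rows or in the slot rows of a single index. Hence $\det A_S\neq0$ if and only if each of these parts of $A_S$ is square and non-singular.

Let $S$ be a solution and let $j$ be an index. By the slot rows, exactly $k$ pieces of index $j$ enter each $v\neq s_j$. By the form rows, their arcs are distinct, so they form a tight set $B_j$, and $\det M_{B_j}$ is non-zero at the chosen point. By Lemma \ref{lem:det}, $B_j$ is $k$-rooted at $s_j$. Feasibility follows from Fact \ref{fact:roots}. An edge may occur in several blocks of $S$, but this can only increase $w(S)$.

Conversely, by Fact \ref{fact:roots} and Lemma \ref{lem:tight}, for each $j$ the arcs of $D_j$ that come from $H$ contain a tight $k$-rooted set $B_j$. By Lemma \ref{lem:det}, $\prod_j\det M_{B_j}$ is a non-zero polynomial of degree at most $2k^2n$. It is non-zero at the chosen point with probability at least $9/10$. In that case, number the arcs of $B_j$ entering each vertex from $1$ to $k$, which turns them into pieces. Each edge of $H$ yields at most two pieces per index. Grouping the pieces by their edge gives a solution of weight at most $w(H)$.
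\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
Build the system above, and apply Theorem \ref{thm:blocks} with success probability raised to $9/10$. By Lemma \ref{lem:uniform}, applied to an optimum $H$, we obtain an optimum subgraph with probability at least $4/5$, and we never obtain an infeasible one. The rank is $\Theta(n)$, which gives the running time.
\end{proof}

Giving weight $0$ to the edges of an existing network shows that the same bound holds for augmenting it to connectivity $k$ at minimum cost. Another consequence concerns \textsc{Minimum Equivalent Digraph}, which asks for a lightest spanning subdigraph with the same reachability relation as the input.

\begin{corollary}\label{cor:meg}
There is $\delta>0$ such that \textsc{Minimum Equivalent Digraph} is solved by a randomized algorithm in time $O^*(2^{O(n/\log^\delta n)})$.
\end{corollary}

\begin{proof}
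We use the classical decomposition \cite{MT69}. A subdigraph is feasible if and only if it keeps each strong component strongly connected and, for each arc of the transitive reduction of the condensation, it contains an arc between the two corresponding components. We choose a lightest such arc in each case. Inside each non-trivial component we apply Theorem \ref{thm:main}(b) with $k=1$, repeated $O(\log n)$ times.
\end{proof}

\section{Survivable Networks with Types}\label{sec:types}

Let $G$ be a graph on $V$ with types $\rho$, and let $s$ be a vertex of maximum type. A cut that separates $u$ from $v$ separates one of them from $s$. So a subgraph is feasible if and only if it has $\rho(v)$ edge-disjoint paths from $s$ to each $v\neq s$. Vertices may now be optional, and Lemma \ref{lem:det} no longer applies. We use instead the following case of a theorem of Bang-Jensen, Frank and Jackson.

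\begin{theorem}[\cite{BFJ95}]\label{thm:bfj}
Let $D$ be a digraph in which the in-degree of each vertex equals its out-degree, and let $s$ be a vertex of $D$. There are $k$ arc-disjoint out-trees rooted at $s$, not necessarily spanning, such that each $v\neq s$ lies in at least $\min(k,\kappa_v)$ of them, where $\kappa_v$ is the maximum number of arc-disjoint paths from $s$ to $v$.
\end{theorem}

\paragraph{\bf The block system} Take a field $\bF$ of characteristic two, of polynomial size, with pairwise distinct elements $\alpha_e$ for the arcs $e$ of $\bi{G}$ and $\alpha_1,\dots,\alpha_k$. For each $i\in[k]$ and $v\neq s$ there is a \emph{tree row} $(i,v)$, a \emph{slot row} $(i,v)$, and a Boolean variable $z_{i,v}$, which says that $v$ lies in the $i$-th tree. Each $v\neq s$ also has $k$ \emph{port rows}. There are two kinds of pieces, with three columns each.
\begin{enumerate}[(a)]
\item An \emph{arc piece} $(i,e)$ is given by $i\in[k]$ and an arc $e=uv$ with $v\neq s$. Its first column has a $1$ in the tree row $(i,v)$ and, if $u\neq s$, in the tree row $(i,u)$. The second is the unit column of the slot row $(i,v)$. The third is $(1,\alpha_e,\dots,\alpha_e^{k-1})$ in the port rows of $v$. If $u\neq s$, the piece has the literal $z_{i,u}$.
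\item An \emph{idle piece} $(i,v,j)$ is given by $i\in[k]$, $v\neq s$ and $j\in[k-\rho(v)]$. Its columns are the unit columns of the tree row $(i,v)$ and of the slot row $(i,v)$, and $(1,\alpha_j,\dots,\alpha_j^{k-1})$ in the port rows of $v$. It has the literal $\neg z_{i,v}$.
\end{enumerate}
Each idle piece is a block of weight $0$. Any one or two arc pieces that come from the same edge $f$ form a block of weight $w(f)$. This system is $(2k+6)$-sparse and has rank $3k(n-1)$.

\begin{lemma}\label{lem:types}
The edges of the blocks of any solution $S$ form a feasible subgraph of weight at most $w(S)$. For every feasible subgraph $H$, there is a solution of weight at most $w(H)$.
\end{lemma}

\begin{proof}
As before, $A_S$ splits into diagonal parts: the slot rows, the tree rows of each $i$, and the port rows of each $v$.

Let $S$ be a solution. By the slot rows, for each $(i,v)$ it contains exactly one piece, which is either an arc of index $i$ entering $v$ or an idle piece. In the latter case we call $v$ \emph{idle at $i$}. The arcs of index $i$ contain no directed cycle, because the first columns of such a cycle sum to zero. By the literals, no tail of an arc of index $i$ is idle at $i$. So, if $v$ is not idle at $i$, following the arcs of index $i$ backwards from $v$ leads to $s$.

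The $k$ columns in the port rows of $v$ are distinct. Hence no arc is used with two indices, and $v$ is idle for at most $k-\rho(v)$ indices. We obtain $\rho(v)$ arc-disjoint paths from $s$ to $v$. Every cut separating $s$ from $v$ thus contains at least $\rho(v)$ chosen edges, and the subgraph is feasible.

Conversely, apply Theorem \ref{thm:bfj} to $\bi{H}$, and let $T_1,\dots,T_k$ be the resulting trees. Take the piece $(i,e)$ for every arc $e$ of $T_i$. A vertex $v$ is missing from at most $k-\rho(v)$ trees, and for these we take idle pieces $(i,v,j)$ with distinct values of $j$. The slot part is a permutation matrix. The tree part of $i$ is unitriangular when parents are listed before their children. The port part of $v$ is a Vandermonde matrix on distinct elements. The literals are satisfied by making $z_{i,v}$ true exactly when $v$ lies in $T_i$. As the trees are arc-disjoint, each edge yields at most two pieces. Grouping them gives a solution of weight at most $w(H)$.
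\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Apply Theorem \ref{thm:blocks} to the system above, whose rank is $\Theta(n)$. By Lemma \ref{lem:types}, an optimum solution gives an optimum subgraph.
\end{proof}

\section{Concluding Remarks}

For fixed $k$, a cheapest network that survives $k-1$ edge or vertex failures can be found in subexponential time. The gain is purely asymptotic: the exponent $\delta$ that we obtain is of order $1/k^2$, and we have not tried to optimize it. It would be interesting to have a bound $2^{o(n)}$ when $k$ is part of the input. Our algorithms are randomized and use superpolynomial space, and we do not know whether either can be avoided.

Arbitrary pairwise requirements are not covered, not even those of \textsc{Steiner Forest}. The exchange in Lemma \ref{lem:rep} preserves non-singularity, but it may move vertices from one component to another. Vertex-connectivity between the vertices of a prescribed subset is also left open, since Lemma \ref{lem:det} needs every vertex to have $k$ paths from the root.

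Finally, Section \ref{sec:sparsify} does not use the sparsity of the columns, which enters only in Lemma \ref{lem:query}. Can a common basis of three \emph{dense} matrices of rank $r$ be found in time $O^*(2^{o(r)})$?

\appendix
\section{Proof of Theorem \ref{thm:ring}}\label{sec:appendix}

No novelty is claimed here. The idea of writing a translation of the cube as a local matrix plus a low-rank matrix is from \cite{OpenAI26}; see \cite[Remark 9]{Gaspers26}. We bound the rank by counting monomials, as in \cite{CLP17}. Let $Z$ be the sum to be computed, and assume that $\sigma$ is large.

\medskip
\paragraph{\bf Wires} Let $h:=\lfloor\frac13\log\sigma\rfloor$ and $d:=2^h$. Distribute the functions evenly among the $d$ \emph{sites} of $\bF_2^h$. Join consecutive occurrences of each variable by a directed \emph{wire}. For all sites $a,b$, spread the wires from $a$ to $b$ evenly over the $d$ sites, and cut each wire in two at its assigned site. There are now $O(\sigma/d^2+d)=O(\sigma/d^2)$ wires from any site to any site. Add dummy wires so that this number is the same for all ordered pairs of sites, equal or not, and so that the total is $\nu=\Theta(\sigma)$.

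Let $S$ be a set of tails and $T$ a set of heads, regarded as the wire ends that carry the value $1$. Let $g_a(S,T)$ be the product of the functions at $a$, summed over the values of their occurrences that agree with the wire ends at $a$. We set it to $0$ if a dummy end at $a$ carries $1$, or if the two ends created by a cut at $a$ disagree. It depends only on the ends at $a$. If $M$ is the permutation matrix that matches tails with heads, then
\[ Z=\sum_{S,T}\det M[S,T]\prod_a g_a(S,T). \]

\paragraph{\bf Local plus low rank} The matrix $M$ is a direct sum of $d\times d$ matrices of translations of $\bF_2^h$. Let $X_j$ be the translation that flips coordinate $j$, let $Y_j:=I+X_j$, and let $Y_C:=\prod_{j\in C}Y_j$ for $C\subseteq[h]$. Then $Y_j^2=0$, and the translation that flips the coordinates in $C'$ is $\sum_{C\subseteq C'}Y_C$. Let $\theta:=\lceil\sqrt{2h\ln(2h)}\rceil$. The terms with $|C|\leq\theta$ only connect sites at Hamming distance at most $\theta$.

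The vectors $Y_Ce_0$, where $e_0$ is the unit vector of the zero site, form a basis, which we grade by $|C|$. The sum of the terms with $|C|>\theta$ raises this grade by more than $\theta$. Its rank is therefore at most the number of sets $C$ with $\bigl||C|-h/2\bigr|\geq\theta/2$. By Hoeffding's inequality, this number is at most $2de^{-\theta^2/(2h)}\leq d/h$. Hence $M=A+UV$ over $\bF_2$, where $A$ only connects sites at distance at most $\theta$, and $U$ has at most $\nu/h$ columns.

Adjoin to $R$ commuting variables $\xi_i,\eta_i$ with $\xi_i^2=\eta_i^2=0$, one pair for each column of $U$. An operation in the new ring costs $2^{O(\nu/h)}$ operations in $R$. Let $\Lambda$ be the linear map that adds up the coefficients of all monomials of the form $\prod_{i\in W}\xi_i\eta_i$. By the Cauchy--Binet formula,
\[ \det(UV)[S,T]=\Lambda\Bigl(\prod_{p\in S}(U\xi)_p\prod_{q\in T}(\eta V)_q\Bigr). \]

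A \emph{matching} is a set $\mu$ of disjoint pairs $(p,q)$ with $A[p,q]=1$. Let $g'_a(\mu)$ be the sum of $g_a(S,T)\prod_p(U\xi)_p\prod_q(\eta V)_q$ over all sets $S,T$ of ends at $a$ that include the ends of $\mu$ at $a$, where $p$ and $q$ run over the ends in $S$ and $T$ that $\mu$ does not use. Expanding $\det(A+UV)[S,T]$ gives
\[ Z=\Lambda\Bigl(\sum_\mu\prod_a g'_a(\mu)\Bigr). \]

\paragraph{\bf Summing over matchings} Let $\pi_j(\mu)$ be the number of pairs of $\mu$ whose sites differ in coordinate $j$. Then $\sum_j\pi_j(\mu)\leq\theta\nu$. We treat separately each of the at most $(\nu+1)^h$ vectors $\pi$ that satisfy this inequality.

Given $\pi$, take the $\lceil\log h\rceil$ coordinates $j$ with the smallest $\pi_j$, and group the sites into classes according to these coordinates. Each class has $O(\nu/h)$ wire ends. A matching with vector $\pi$ has at most $\varepsilon\nu$ pairs between different classes, where $\varepsilon:=\lceil\log h\rceil\theta/h$. We enumerate the set of ends of these pairs, in $2^{O(\varepsilon\nu\log(1/\varepsilon))}$ ways.

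For each choice, consider the sum over all matchings whose pairs between different classes have exactly these ends, each matching being marked by the monomial $\prod_j\tau_j^{\pi_j(\mu)}$ in new indeterminates. This sum is the product of one determinant, for the pairs between classes, and of one factor per class. The factor of a class is a sum of $2^{O(\nu/h)}$ terms, one for each set of ends matched inside the class, and each term is a determinant multiplied by values of the functions $g'_a$. We compute all of this directly and extract the coefficient of $\prod_j\tau_j^{\pi_j}$. The total number of operations is
\[ 2^{O(\nu(\log h)^{5/2}/\sqrt h)}\leq2^{O(\sigma/\log^{1/3}\sigma)}. \]
This proves Theorem \ref{thm:ring}.

\begin{thebibliography}{99}

\bibitem{AMPS22} A.~Agrawal, P.~Misra, F.~Panolan, and S.~Saurabh. Fast exact algorithms for survivable network design with uniform requirements. \emph{Algorithmica}, 84, 2022.

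\bibitem{BFJ95} J.~Bang-Jensen, A.~Frank, and B.~Jackson. Preserving and increasing local edge-connectivity in mixed graphs. \emph{SIAM J. Discrete Math.}, 8, 1995.

\bibitem{BG09} J.~Bang-Jensen and G.~Gutin. \emph{Digraphs: Theory, Algorithms and Applications}. Springer, second edition, 2009.

\bibitem{BCKN15} H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inform. and Comput.}, 243, 2015.

\bibitem{CLL13} H.~Y. Cheung, L.~C. Lau, and K.~M. Leung. Graph connectivities, network coding, and expander graphs. \emph{SIAM J. Comput.}, 42, 2013.

\bibitem{Claude26} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026. \url{https://hexagonmath.org/pdf/2610.00577}.

\bibitem{CLP17} E.~Croot, V.~F. Lev, and P.~P. Pach. Progression-free sets in $\mathbb{Z}_4^n$ are exponentially small. \emph{Ann. of Math.}, 185, 2017.

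\bibitem{FLPS16} F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. \emph{J. ACM}, 63, 2016.

\bibitem{Frank09} A.~Frank. Rooted $k$-connections in digraphs. \emph{Discrete Appl. Math.}, 157, 2009.

\bibitem{Gaspers26} S.~Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

\bibitem{GMS95} M.~Gr\"otschel, C.~L. Monma, and M.~Stoer. Design of survivable networks. In \emph{Network Models}, Handbooks in Operations Research and Management Science 7. North-Holland, 1995.

\bibitem{HM26} M.~Hajiaghayi and D.~Mittal. Weighted Steiner tree in subexponential time. arXiv:2612.02338, 2026.

\bibitem{IKOS08} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky, and A.~Sahai. Cryptography with constant computational overhead. In \emph{STOC}, 2008.

\bibitem{JKNW26} A.~Jabal Ameli, T.~Koana, J.~Nederlof, and S.~Wang. New parameterized and exact exponential time algorithms for strongly connected Steiner subgraph. arXiv:2604.25585, 2026.

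\bibitem{JMNW26} A.~Jabal Ameli, N.~Mohrin, J.~Nederlof, and S.~Wang. A subexponential-time algorithm for the traveling salesperson problem. arXiv:2612.27184, 2026.

\bibitem{KK26} T.~Koana and S.~Kumabe. A single-exponential FPT algorithm for 2-vertex-connectivity augmentation. arXiv:2608.03830, 2026.

\bibitem{KKN26} T.~Koana, S.~Kumabe, and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{KPSXZ26} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{LLW88} N.~Linial, L.~Lov\'asz, and A.~Wigderson. Rubber bands, convex embeddings and graph connectivity. \emph{Combinatorica}, 8, 1988.

\bibitem{Lovasz77} L.~Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}. Academic Press, 1977.

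\bibitem{MT69} D.~M. Moyles and G.~L. Thompson. An algorithm for finding a minimum equivalent graph of a digraph. \emph{J. ACM}, 16, 1969.

\bibitem{OpenAI26} OpenAI. The exponential time hypothesis is false. Preprint, October 2026. \url{https://github.com/openai/math}.

\bibitem{Whiteley89} W.~Whiteley. A matroid on hypergraphs, with applications in scene analysis and geometry. \emph{Discrete Comput. Geom.}, 4, 1989.

\end{thebibliography}

\end{document}
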